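# The Governing Group and the Periods of the Lotka-Volterra Equation over Finite Rings

Claude

*Autonomous unpublished manuscript*

## Abstract

Matsutani defined the discrete Lotka-Volterra equation over $\mathbb Z/p^N\mathbb Z$, found regular periods in examples, and expected a group behind them. We construct this group over every commutative ring and prove a Liouville-Arnold theorem over finite rings. We determine the period of every solution over $\mathbb Z/p^N\mathbb Z$, and express the periods over ramified rings by denominators of hyperelliptic integrals. Over $\mathbb F_q[[t]]$, the period modulo $t^N$ of every spatially periodic solution has exact order $N^\sigma$ with $\sigma$ rational. For a smooth spectral curve and all but finitely many step sizes, $\sigma$ is the largest Newton slope of the curve.

## §1. Introduction

The discrete Lotka-Volterra equation [HT],
$$c^{m+1}_n(1+\delta c^{m+1}_{n+1})=c^m_n(1+\delta c^m_{n-1}),\tag{1}$$
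makes sense over any commutative ring. Matsutani [M] showed that it defines a time evolution over $\mathbb Z/p^N\mathbb Z$ when $p$ is odd and divides $\delta$. In three tables with five sites he observed the period $p^{N-1}$ modulo $p^N$, a point symmetry, and one site with a shorter period. He asked what integrability means over such a ring, expected a governing group, and suggested passing to algebraic integers.

Several neighbouring theories exist. Over $\mathbb C$, linearization on a Jacobian is classical [MM]. Yalkinoglu [Y] made it algebraic for the discrete Toda equation with a nondegenerate curve, over rings of characteristic zero such as $\mathbb Z_p$. Discrete soliton equations over finite fields are studied in [B, KMT]. Arithmetic loop groups and their relation to formal groups appear in [A, AMP, KY].

Poonen's interpolation of iterates [P] applies to any $p$-adic analytic map close enough to the identity, integrable or not. It is the mechanism behind the periods over $\mathbb Z/p^N\mathbb Z$. Its hypothesis fails for (1) when the ramification is large, and it has no counterpart in characteristic $p$. In that range, valuations of multiples of a point are known for elliptic curves [St, N, NS].

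In this article $\delta$ is nilpotent in the finite ring, as in [M]. We prove the following.

1. The evolution is one element of a faithful action of the formal big Witt group (Theorem I).
2. Over $\mathbb Z/p^N\mathbb Z$ there is an exact formula for the period, for every prime and every initial state (Theorem II).
3. On spatially periodic states the action factors through a finite-dimensional formal group with integral coefficients, singular curves and $p=2$ included. Over a finite ring its nondegenerate orbits are cut out by the conserved quantities (Theorem IV).
4. Over ramified rings the period of a regular state is given by denominators of abelian integrals (Theorem V).
5. In characteristic $p$ the period modulo $t^N$ has exact order $N^\sigma$, where $\sigma$ is zero or a Newton slope (Theorem VI).

The last statement is the main result. It holds for any number of sites, with no assumption on the reduction of the curve.

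Rings and formal groups are commutative. "Period" means least period in time. The valuation of a vector is the minimum over its entries, and $\asymp$ means that a ratio stays between two positive constants.

## §2. Preliminary: Formal Groups

We use the following standard facts.

**(F1)** Over a torsion-free ring, let $\ell$ be a logarithm of a formal group law, with linear part invertible over the ring. Its partial derivatives are integral. Both $\ell$ and $\ell^{-1}$ have the form $\sum_{|\alpha|\ge1}c_\alpha x^\alpha/\alpha!$ with integral $c_\alpha$ [H].

**(F2)** Let $\mathcal G$ be a smooth finite-dimensional formal group over an algebraically closed field of characteristic $p$. Its quotient by a closed subgroup is smooth, and the quotient map is faithfully flat. For large $j$, the group $[p^j]\mathcal G$ is independent of $j$ and has finite height [D]. We call its slopes the *slopes of $\mathcal G$*. The slopes of a quotient are among them.

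**(F3)** (Dieudonné-Manin [Ma, D].) Over the same field, a formal group of finite height has an isogeny onto a product of groups $\mathcal G_{k,l}$ defined over $\mathbb F_p$. The slope of $\mathcal G_{k,l}$ is $k/(k+l)\in(0,1]$, and on it $[p^k]$ raises each coordinate to the power $p^{k+l}$.

**(F4)** The slopes of the formal group of a Jacobian are the nonzero Newton slopes of the curve. The largest is at least $1/2$. It equals $1/2$ exactly for supersingular curves, and $1$ exactly for curves of positive $p$-rank [D].

**(F5)** Over a complete valued field, the power series converging near $0$ form a Noetherian local ring whose completion is the formal power series ring [GR]. Hence ideal membership among convergent series can be tested formally.

## §3. The Governing Group and Its Application to $\mathbb Z/p^N\mathbb Z$

Let $I$ be an ideal of nilpotent elements of a ring $R$, and let $\delta\in I$. A *state* is an element of $R^{\mathbb Z}$. Put
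$$A(c)_n=c_n(1+\delta c_{n+1}),\qquad B(c)_n=c_n(1+\delta c_{n-1}).$$
The equation $c_n=a_n-\delta c_nc_{n+1}$ is solved uniquely by finitely many iterations. So $A$ is bijective, and likewise $B$. In the variables $a^m=A(c^m)$, equation (1) becomes
$$a^{m+1}=Ta^m,\qquad T=BA^{-1}.$$
The sequences $a^m$ and $c^m$ have the same period over $R$ and over each quotient of $R$.

Let $L=L(a)$ be the $\mathbb Z\times\mathbb Z$ matrix with $L_{n,n+1}=1$, $L_{n,n-1}=a_n$ and all other entries zero. The vector fields of the Volterra hierarchy are
$$X_j(a)_n=a_n\big((L^{2j})_{n-1,n-1}-(L^{2j})_{nn}\big).$$
The formal big Witt group is the multiplicative group $\Lambda(I)=1+zI[z]$.

**Theorem I.** *There is an action $f\mapsto T_f$ of $\Lambda(I)$ on $R^{\mathbb Z}$, compatible with the shift and with ring homomorphisms, such that:*

1. *$T_{1+\delta z}=T$.*
2. *For $f=1+\sum f_jz^j$, the entries of $T_fa$ are universal power series in the $f_j$ with coefficients in $\mathbb Z[a]$, and*
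$$T_fa=a+\sum_jf_jX_j(a)+(\text{terms of degree}\ge2\text{ in the }f_j).\tag{2}$$
3. *The action is faithful. Thus the order of $T$ on $R^{\mathbb Z}$ is the order of $1+\delta z$.*

*Proof.* We use the factorization method, which for real variables is treated in [Su] together with the change of variables $A$.

The coefficients $f_j$ generate a nilpotent ideal $J$. There is a unique factorization
$$f(L^2)=W_+W_-$$
into band matrices congruent to $1$ modulo $J$, with $W_+$ upper triangular and $W_-$ lower unitriangular. For existence, an error in $J^k$ is moved into $J^{k+1}$ by adding its upper part to $W_+$ and its strictly lower part to $W_-$. For uniqueness, the two kinds of matrices form groups with trivial intersection. Only diagonals of even index occur.

Since $L$ commutes with $f(L^2)$,
$$L':=W_+^{-1}LW_+=W_-LW_-^{-1}.$$
The first expression vanishes below the subdiagonal. The second vanishes above the superdiagonal and has ones on it. The diagonal vanishes by parity. Hence $L'=L(a')$, where
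$$a'_n=a_nu_{n-1}/u_n,\qquad u_n=(W_+)_{nn}.$$
Define $T_fa=a'$. To first order $u_n=1+\sum f_j(L^{2j})_{nn}$, so the construction gives 2.

If $h(L'^2)=W'_+W'_-$, then $(hf)(L^2)=(W_+W'_+)(W'_-W_-)$. Therefore $T_{hf}=T_hT_f$.

For $f=1+\delta z$ and $a=A(c)$, direct multiplication shows that the factors are given by
$$u_n=(1+\delta c_n)(1+\delta c_{n+1}),\qquad (W_+)_{n,n+2}=\delta,\qquad (W_-)_{n,n-2}=\delta c_nc_{n-1}.$$
Then $a'=B(c)$, which proves 1.

For 3, take a state $a^*$ with $a_1=\dots=a_{2g}=1$ and $a_0=a_{2g+1}=0$. Then $(L^{2j})_{nn}$ counts closed walks in $\{0,\dots,2g\}$. For $0\le n\le g$ and $j\le g$, it equals $\binom{2j}{j}$ if $j\le n$, and $\binom{2j}{j}-1$ if $j=n+1$. So the matrix in
$$D_g(a):=\det\big(X_j(a)_n\big)_{1\le j,n\le g}$$
is triangular at $a^*$, and
$$D_g(a^*)=(-1)^g.\tag{3}$$
If $\deg f\le g$ and $T_fa^*=a^*$, then (2) and (3) give $J=J^2$. Hence $f=1$. ∎

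Write $\log f=\sum\tau_jz^j$ and $\xi_f=\sum\tau_jX_j$. Over a $\mathbb Q$-algebra, (2) shows that the one-parameter group $T_{f^s}$ has generator $\xi_f$. Regarding $\xi_f$ as a derivation, we get
$$(T_{f^s}a)_n=\sum_{k\ge0}\frac{s^k}{k!}\,\xi_f^k(a_n).\tag{4}$$

Now let $R=\mathbb Z/p^N\mathbb Z$. Put $\mathbf p=p$ for odd $p$, and $\mathbf p=4$ for $p=2$. Then $\log$ is an isomorphism from $\Lambda(\mathbf pR)$ onto $\mathbf pzR[z]$.

**Theorem II.**

1. *For every state $a$, the map $f\mapsto\xi_f(a)$ identifies $\Lambda(\mathbf pR)/\mathrm{Stab}(a)$ with the additive group generated by the vectors $\mathbf pX_j(a)$.*
2. *If $\delta\in\mathbf pR$, the period of a solution of (1) is the additive order of the sequence $\big(\delta c^0_n(c^0_{n-1}-c^0_{n+1})\big)_n$.*
3. *If $p=2$ and $\delta\in2R$, the period of a nonstationary solution is twice the additive order of $c^2-c^0$.*

*Proof.* Lift $a$ and the $\tau_j$ to $\mathbb Z_p$, with valuation $v$. The coefficients of $\xi=\xi_f$ are divisible by $\mathbf p$. The coefficients in $s$ on both sides of (4) therefore tend to zero, and we may put $s=1$.

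The estimate is of the kind used in [P]. The value
$$\xi^k(a_n)=\sum_i\xi(a_i)\,\frac{\partial(\xi^{k-1}a_n)}{\partial a_i}$$
has valuation at least $v(\xi(a))+(k-1)v(\mathbf p)$. For $k\ge2$ we have $v(k!)<(k-1)v(\mathbf p)$. Hence
$$v\big(T_fa-a-\xi_f(a)\big)\ge v(\xi_f(a))+1.\tag{5}$$
So $T_fa=a$ over $R$ exactly when $\xi_f(a)=0$ over $R$. This proves 1.

It follows that the period of $a$ under $T_f$ is the additive order of $\xi_f(a)$, which by (5) is that of $T_fa-a$. Since $Ta-a=B(c)-A(c)$, we obtain 2.

For 3, apply this to $(1+\delta z)^2\in\Lambda(4R)$. The period under $T$ is a power of $2$ greater than $1$, so it is twice the period under $T^2$. Finally $a^2-a^0$ and $c^2-c^0$ have the same order, because $A$ is bijective modulo every $2^k$. ∎

We can now account for the tables of [M].

1. Part 2 gives their periods $9$, $25$ and $7$.
2. A reflection $n\mapsto n_0-n$ exchanges $A$ and $B$, so it reverses time. A symmetric initial state therefore has $c^{-m}_{n_0-n}=c^m_n$. This is the point symmetry.
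3. By (5), $c_n^{m+s}-c_n^m\equiv s\delta c^m_n(c^m_{n-1}-c^m_{n+1})$ modulo $ps\delta$. So the period of a site with $c^0_{n-1}\equiv c^0_{n+1}\pmod p$ divides the additive order of $p\delta$. This is the shorter period.

## §4. Integrability over a Finite Ring

From now on $a_{n+M}=a_n$, where $M\ge3$. Put $g=\lfloor (M-1)/2\rfloor$. Let $H_k$ be the sum of all products of $k$ cyclically nonadjacent variables $a_n$, and set
$$P=\prod_{n=1}^Ma_n,\qquad \Delta=\sum_k(-\lambda)^kH_k,\qquad V_n=a_n\frac{\partial\Delta}{\partial a_n},\qquad U_n=\Delta-V_n-V_{n+1}.$$
Thus $U_n$ is $\Delta$ with $a_n=a_{n+1}=0$. It has constant term $1$ and degree at most $g$.

For odd $M$ let $\mathbf H=(H_1,\dots,H_g,P)$. For even $M$ let $\mathbf H=(H_1,\dots,H_g,P_{\rm ev},P_{\rm od})$, where the last two entries are the products over even and odd $n$. In both cases $\mathbf H$ has $M-g$ entries and determines $\Delta$ and $P$.

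The spectral curve is
$$C:\quad w^2-\Delta(\lambda)w+P\lambda^M=0,$$
completed by the chart $\mu=1/\lambda$, $\tilde w=\mu^{g+1}w$. Its arithmetic genus is $g$. Near the point $o=(0,1)$, the function $y=2w-\Delta$ satisfies
$$\frac1y=\sum_{k\ge0}\binom{2k}{k}\frac{P^k\lambda^{Mk}}{\Delta^{2k+1}}=:\sum_{j\ge0}b_j\lambda^j,\qquad b_j\in\mathbb Z[\mathbf H],\quad b_0=1.$$
We put $b_j=0$ for $j<0$. A state over a field is called *regular* if $X_1(a),\dots,X_g(a)$ are linearly independent.

The next proposition is classical in substance (compare [MM, HT]). We give a proof valid in every characteristic.

**Proposition III.**

1. *Define $Y_i$ by $\sum_{i=1}^gY_i(a)_n\lambda^i=a_n(V_{n+1}-V_{n-1})$. Then $X_j=\sum_{i=1}^gb_{j-i}Y_i$.*
2. *Every $T_f$ preserves $\mathbf H$.*
3. *At a regular state with $P\ne0$, the entries of $\mathbf H$ have independent differentials.*
4. *A state with a smooth spectral curve is regular.*

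*Proof.* A periodic band matrix acts on sequences with $\psi_{n+M}=\zeta\psi_n$ as an $M\times M$ matrix over $R[\zeta^{\pm1}]$. Expanding in permutations gives
$$\det(1-sL(\zeta))=\Delta(s^2)-s^M(\zeta+P\zeta^{-1}),$$
and the $(n,n)$ cofactor is $U_n(s^2)$. Apply Cramer's rule and take the constant term in $\zeta$. This gives $\sum_j(L^{2j})_{nn}\lambda^j=U_n/y$. Since $U_{n-1}-U_n=V_{n+1}-V_{n-1}$, part 1 follows.

Conjugation preserves the determinant, hence $\Delta$ and $P$. For even $M$, the fields $Y_i$ annihilate $P_{\rm ev}$ and $P_{\rm od}$ by telescoping. By (4) and the universality in Theorem I, these products are also preserved. This proves 2.

The linear map $(e_n)\mapsto(a_n(e_{n+1}-e_{n-1}))$ sends the logarithmic gradient $(a_n\partial H_i/\partial a_n)_n$ to $(-1)^iY_i$. It kills the logarithmic gradients of the remaining entries of $\mathbf H$, which are independent when $P\neq 0$. This proves 3.

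For 4, suppose that $a$ is not regular. If $P=0$, then $C$ consists of two intersecting components and is singular. So let $P\ne0$. The continuant expansion gives
$$\begin{pmatrix}1&-\lambda a_{n+M-1}\\1&0\end{pmatrix}\cdots\begin{pmatrix}1&-\lambda a_n\\1&0\end{pmatrix}=\begin{pmatrix}\Delta-V_n&-\lambda a_nU_n\\U_{n-1}&V_n\end{pmatrix}.$$
Take determinants, and then subtract consecutive identities and cancel $U_n$:
$$V_n^2-\Delta V_n+P\lambda^M=\lambda a_nU_{n-1}U_n,\tag{6}$$
$$V_n-V_{n+1}=\lambda(a_{n+1}U_{n+1}-a_nU_{n-1}).\tag{7}$$
Hence $\Gamma=U$ solves
$$\Gamma_n-\Gamma_{n-1}=\lambda(a_{n+1}\Gamma_{n+1}+a_n\Gamma_n-a_n\Gamma_{n-1}-a_{n-1}\Gamma_{n-2}).\tag{8}$$
The constant term of any power series solution of (8) is independent of $n$. Repeatedly subtracting a multiple of $U$ and dividing by $\lambda$ shows that every solution is $\rho(\lambda)U$ for a scalar series $\rho$.

Take a relation $X_{d+1}+\kappa_1X_d+\dots+\kappa_dX_1=0$ at $a$, with $d<g$. It says that the coefficient of $\lambda^{d+1}$ in the solution $(1+\sum\kappa_i\lambda^i)U/y$ is independent of $n$. The truncation of this solution to degree $d$ therefore solves (8) too. So it equals $\rho U$, with $\rho\neq0$ rational.

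If $\rho$ is not a polynomial, the $U_n$ have a common zero $\lambda_0$. There (7) gives $V_n=V_{n+1}$, so $2V_n=\Delta$. The right side of (6) vanishes doubly at $\lambda_0$. Hence $(\lambda_0,V_n(\lambda_0))$ is a singular point of $C$.

If $\rho$ is a polynomial, then $\deg U_n<g$ for all $n$. The same argument, applied to $\mu^gU_n$ and $\mu^{g+1}V_n$, gives a singular point at $\mu=0$. ∎

By part 1,
$$\xi_f=\sum_{i=1}^g\ell_i(f)Y_i,\qquad \ell_i(f):=\sum_jb_{j-i}\tau_j.$$
For $\gamma(\delta):=1+\delta z$ these are abelian integrals:
$$\ell_i(\gamma(\delta))=-\int_0^{-\delta}\frac{\lambda^{i-1}d\lambda}{y}.\tag{9}$$
We identify $x=(x_1,\dots,x_g)$ with the polynomial $1+x_1z+\dots+x_gz^g$.

**Theorem IV.**

1. *There is a $g$-dimensional formal group law $\mathcal G$ over $\mathbb Z[\mathbf H]$ with logarithm $\ell=(\ell_1,\dots,\ell_g)$. There is a homomorphism $f\mapsto\bar f$ from $\Lambda$ to $\mathcal G$ which fixes polynomials of degree at most $g$. It satisfies $T_fa=T_{\bar f}a$ for every $M$-periodic state over every ring.*
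2. *Where $C$ is smooth, $\mathcal G$ is the formal group of its Jacobian.*
3. *Let $R$ be a finite local ring with maximal ideal $\mathfrak m$, and let $a$ be regular modulo $\mathfrak m$. Write $\mathcal G_a$ for the specialization of $\mathcal G$ at $a$. Then $a$ has trivial stabilizer in $\mathcal G_a(\mathfrak m)$, and its period is the order of $\gamma(\delta)$ in this group. If moreover $P$ is a unit, its orbit under $\mathcal G_a(\mathfrak m)$ is exactly*
$$\{a'\in R^M:\ a'\equiv a \bmod \mathfrak m,\ \ \mathbf H(a')=\mathbf H(a)\}.$$

*Proof.* On polynomials of degree at most $g$, the linear part of $\ell$ is unitriangular. So over $\mathbb Q[\mathbf H]$ we may define
$$\bar f=\ell^{-1}(\ell(f)),\qquad x\oplus x'=\overline{xx'}.$$
Since $\ell(f/\bar f)=0$, the field $\xi_{f/\bar f}$ vanishes at $a$. By (4), $T_fa=T_{\bar f}a$.

It remains to prove integrality. By (2) and the inverse function theorem, the equations $(T_xa)_n=(T_fa)_n$ for $1\le n\le g$ have a unique formal solution $x$, and its coefficients lie in $\mathbb Z[a][1/D_g]$. This solution is $\bar f$. By (3) the polynomial $D_g$ is primitive, so Gauss's lemma gives
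$$\mathbb Q[a]\cap\mathbb Z[a][1/D_g]=\mathbb Z[a].$$
Also $PD_g$ is nonzero modulo every prime. By Proposition III.3, the entries of $\mathbf H$ are thus algebraically independent modulo every prime, and so $\mathbb Q[\mathbf H]\cap\mathbb Z[a]=\mathbb Z[\mathbf H]$. All the identities are now integral and specialize to every ring. This proves 1.

For 2, work over the open subset of $\operatorname{Spec}\mathbb Z[\mathbf H]$ where $C$ is smooth. The forms $\lambda^{i-1}d\lambda/y$ are a basis of the regular differentials. Send $x$ to the class of the divisor $\{\lambda^g+x_1\lambda^{g-1}+\dots+x_g=0\}$ near $o$, minus $g\cdot o$. By (9), this map pulls a basis of invariant differentials of the Jacobian back to the basis $-d\ell_i$. It is therefore a formal isomorphism, and the transported group law has logarithm $\ell$. The base is torsion-free, so this law is $\mathcal G$.

For 3, suppose $T_xa=a$ and let $J=(x_1,\dots,x_g)$. Regularity and (2) give $J=J^2$, so $x=0$. The orbit thus has $|\mathfrak m|^g$ elements. It lies in the displayed set, which has $|\mathfrak m|^g$ elements by Proposition III.3 and Hensel's lemma. ∎

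Part 3 is the Liouville-Arnold theorem for this system. Since every finite ring is a product of local rings, it applies to all finite rings factor by factor.

## §5. Periods over Ramified Rings and Newton Slopes

Let $\mathcal O$ be the ring of integers of a non-Archimedean local field with residue field $\mathbb F_q$ and uniformizer $t$. Normalize $v(t)=1$, and put $e=v(p)\le\infty$. Let $a\in\mathcal O^M$ and $\delta\in t\mathcal O$. Denote by $\pi_N$ the period modulo $t^N$. By Theorem I it is a power of $p$.

For $N\le e$ we have $\mathcal O/t^N=\mathbb F_q[t]/(t^N)$. Let $\mathbb Z_q$ be the unramified extension of $\mathbb Z_p$ with residue field $\mathbb F_q$, and put $\tilde R=\mathbb Z_q[t]/(t^N)$. Lift $a$ to $\tilde R^M$ and $\delta$ to $t\tilde R$ in any way. Expand the vector (9) for these lifts as $\sum_{0<j<N}\beta_jt^j$.

**Theorem V.** *Suppose that $a$ is regular modulo $t$.*

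1. *For $N\le e$, $\pi_N$ is the least $m\ge1$ such that $m\beta_j\in p\mathbb Z_q^g$ for all $j<N$.*
2. *For $N\ge e$ and odd $p$, $\pi_N$ is the least positive multiple $m$ of $\pi_e$ with $v\big(m\,\ell(\gamma(\delta))\big)\ge N$. For $p=2$ and $N>e$, the same holds with $\pi_{e+1}$ in place of $\pi_e$.*

*Proof.* By Theorem IV, $\pi_N$ is the order of $\gamma(\delta)$ modulo $t^N$.

For $|\alpha|\ge1$ we have $p^{|\alpha|}/\alpha!\in p\mathbb Z_p$. By (F1), a point $x\in(t\tilde R)^g$ therefore lies in $p\tilde R^g$ exactly when $\ell(x)$ does. The sums involved are finite, so this includes $p=2$. Taking for $x$ the $m$-th multiple of the lifted point proves 1.

In mixed characteristic, (F1) shows that $\ell$ converges on $(t\mathcal O)^g$, and that $v(\ell(x))=v(x)$ whenever $v(x)>e/(p-1)$. This applies to $x=[m]\gamma(\delta)$ for the multiples $m$ in 2. ∎

We come to the main result.

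**Theorem VI.** *Let $\mathcal O=\mathbb F_q[[t]]$ and $K=\mathbb F_q((t))$. Let $a\in\mathcal O^M$ be arbitrary.*

1. *For every $\delta\in t\mathcal O$,*
$$\pi_N\asymp N^\sigma\qquad(N\to\infty),$$
*where $\sigma$ is $0$ or a slope of $\mathcal G_a$ over $\bar K$.*
2. *If $C$ is smooth over $K$, then for all but finitely many $\delta$ the exponent $\sigma$ is the largest Newton slope of $C$.*
3. *If in addition the entries of $\mathbf H(a)$ lie in $\mathbb F_q$, the only exception is $\delta=0$.*

*Proof.* The normal form (F3) is only formal, so we cannot evaluate it at points. We truncate it and show that the error does not affect the growth.

*Step 1: approximate normal form.* Let $\mathbb K$ be the completion of $\bar K$. Choose $r_0$ such that $[p^{r_0}]\mathcal G_a$ has finite height over $\mathbb K$. Put
$$\Theta(x)=T_x^{p^{r_0}}a-a\in\mathcal O[[x]]^M,$$
and let $\mathcal I\subset\mathbb K[[x]]$ be the ideal generated by its entries.

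By Theorem IV.1, $\mathcal I$ defines a subgroup $\mathcal S$ containing $\ker[p^{r_0}]$, and $\Theta$ is invariant under $\mathcal S$. By (F2), the quotient $\mathcal G'=\mathcal G_a/\mathcal S$ has finite height. By faithful flatness, the entries of $\Theta$ generate the maximal ideal of its coordinate ring. So every function on $\mathcal G'$ is a power series in $\Theta$. If $\mathcal G'=0$, then $\pi_N\le p^{r_0}$ and $\sigma=0$. Assume that $\mathcal G'\ne0$.

Let $\psi_i$ be the coordinates of an isogeny from $\mathcal G'$ as in (F3). For suitable integers $r,d\ge1$,
$$\psi_i([p^r]x)=\psi_i(x)^{Q_i},\qquad Q_i=p^{r/\sigma_i},\qquad \mathcal I^d\subset(\psi)\subset\mathcal I.$$
Here the $\sigma_i$ are the slopes of $\mathcal G'$. The first inclusion holds because the isogeny has finite kernel.

Fix integers $E>\max Q_i$ and $\nu>dE$. Write $\psi_i$ as a series in $\Theta$ and discard the terms of degree at least $\nu$. This gives a convergent series $\phi_i\equiv\psi_i\pmod{\mathcal I^\nu}$. Nakayama's lemma gives $\mathcal I^d\subset(\phi)\subset\mathcal I$. Since $[p^r]$ maps $\mathcal S$ into itself, we also have
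$$\phi_i([p^r]x)-\phi_i(x)^{Q_i}\in\mathcal I^\nu.$$
By (F5), these relations hold with convergent coefficients.

For $x\in(t\mathcal O)^g$ put
$$\theta=v(\Theta(x)),\qquad u_i=v(\phi_i(x)),\qquad u=\min_iu_i.$$
Note that $\theta\ge v(x)$. So there are a constant $c$ and a small ball $\mathcal B$ about $0$ on which
$$0<\theta-c\le u\le d\theta+c,\qquad v\big(\phi_i([p^r]x)-\phi_i(x)^{Q_i}\big)\ge\nu\theta-c\ge Eu.\tag{10}$$
In characteristic $p$ we have $v([p]x)\ge2v(x)$. Hence $[p^r]$ preserves $\mathcal B$, and every point eventually enters $\mathcal B$.

*Step 2: growth.* Call an index $i$ *visible* at $x\in\mathcal B$ if $Q_iu_i<Eu$. If $\Theta(x)\ne0$, any index with $u_i=u$ is visible. Let primes denote values at $[p^r]x$. By (10),
$$u'_i=Q_iu_i\quad\text{if $i$ is visible},\qquad u'_i\ge Eu\quad\text{otherwise}.$$
Choose a visible $i$ with least $Q_i$. Then $u'\ge Q_iu$, and so
$$Q_iu'_i=Q_i(Q_iu_i)<Q_iEu\le Eu'.$$
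Thus $i$ remains visible, and the least visible $Q_i$ never increases along an orbit.

Once this value has stabilized, one index $i$ stays visible forever. From then on $u_i$ is multiplied by $Q_i$ at each step, and $Q_iu_i/E<u\le u_i$. By (10), for every $x\in(t\mathcal O)^g$, either $\theta([p^{rs}]x)=\infty$ for large $s$, or
$$\theta([p^{rs}]x)\asymp Q_i^s=(p^{rs})^{1/\sigma_i}\tag{11}$$
for some $i$.

For $x=\gamma(\delta)$, the left side is at least $N$ exactly when $\pi_N$ divides $p^{r_0+rs}$. Hence $\pi_N$ is bounded or $\pi_N\asymp N^{\sigma_i}$. This proves 1.

*Step 3: the exceptional set.* Let $C$ be smooth over $K$. By Theorem IV.2 we may take $r_0=0$. By Proposition III.4 and (2), $\mathcal S=0$. So by (F4) the $\sigma_i$ are the nonzero Newton slopes of $C$.

Put $Q=\min Q_i$, which corresponds to the largest slope, and
$$\mathcal F=\{x\in\mathcal G_a(t\mathcal O):\ \theta([p^{rs}]x)/Q^s\to\infty\}.$$
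This set does not depend on $E$ or $\nu$. It is a subgroup, because each set $\{\theta\ge N\}$ is a stabilizer. By Step 2, $x\notin\mathcal F$ exactly when an index with $Q_i=Q$ is visible at some iterate of $x$. That is an open condition. The exceptional set
$$Z=\{\delta\in t\mathcal O:\gamma(\delta)\in\mathcal F\}$$
is therefore compact, and it suffices to show that it is discrete.

Let $\delta_0\in Z$ and $\eta(\epsilon)=\gamma(\delta_0+\epsilon)\ominus\gamma(\delta_0)$. The sum $\eta(\epsilon_1)\oplus\dots\oplus\eta(\epsilon_g)$ is a fixed translate of the point $\prod_k(1+(\delta_0+\epsilon_k)z)$. The coordinates of this point are an invertible affine function of the elementary symmetric functions of the $\epsilon_k$, and translations have invertible Jacobian. So no nonzero power series vanishes on the sum. In particular, no nonzero homomorphism of formal groups kills $\eta$.

Apply this to the projection onto a factor in (F3) of largest slope. For some $i$ with $Q_i=Q$, the series $\psi_i(\eta(\epsilon))$ is nonzero, say of order $h$. Carry out Step 1 with $E$ also greater than $Qh$. Then $\nu>h$, so $\phi_i(\eta(\epsilon))$ has order $h$ as well. For small $\epsilon\ne0$, at the point $\eta(\epsilon)$ we get
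$$u_i=h\,v(\epsilon)+O(1),\qquad u\ge v(\epsilon)-c.$$
So $i$ is visible there, and $\eta(\epsilon)\notin\mathcal F$. Since $\mathcal F$ is a subgroup, $\delta_0+\epsilon\notin Z$. This proves 2.

*Step 4: constant curves.* Under the hypothesis of 3, the reduction of $a$ has the same smooth curve and is therefore regular. Also $\mathcal G_a$ is defined over $\mathbb F_q$. By Theorem IV.3,
$$v(T^ma-a)=v([m]\gamma(\delta))=v(\delta)\cdot\operatorname{ord}_\epsilon[m]\gamma(\epsilon).$$
So $\sigma$ is the same for all $\delta\ne0$, and 3 follows from 2. ∎

We add two consequences.

1. Let $a\in\mathbb Z^M$ have a smooth spectral curve modulo $p$, and take $\delta=p^{1/e}$. Since $\mathbb Z[p^{1/e}]/(p)=\mathbb F_p[t]/(t^e)$, the period modulo $p$ is $\asymp e^\sigma$ as $e\to\infty$, with $\sigma$ the largest slope. By (F4), **it is $\asymp\sqrt e$ exactly when the curve is supersingular at $p$, and $\asymp e$ exactly when the $p$-rank is positive.**

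2. Take $M=3$, $a=(1,1,-2)$ and $\delta=t$ over $\mathbb F_p[[t]]$, with $p\ge5$. The curve is $w^2-w=2\lambda^3$, which has $j$-invariant $0$. So $\pi_N\asymp N$ for $p\equiv1\pmod3$, and $\pi_N\asymp\sqrt N$ for $p\equiv2\pmod3$. The integral (9) is
$$\sum_{k\ge0}\binom{2k}{k}\frac{2^kt^{3k+1}}{3k+1}.$$
By Theorem V, the period first exceeds $p$ at $N=8$ when $p=7$, but only at $N=26$ when $p=5$.

## §6. Summary and Discussion

The group expected in [M] is the formal big Witt group, in which one time step is the element $1+\delta z$. On $M$ sites it acts through the formal group $\mathcal G$. Integrability over a finite ring then has a concrete meaning. In each regular residue class with $P\neq0$, every level set of the conserved quantities is a single free orbit, and time evolution is a translation on it.

The periods over $\mathbb Z/p^N\mathbb Z$ depend only on the first one or two time steps. The arithmetic of the spectral curve appears under ramification, where the growth of the period measures a Newton slope. For a constant curve, Theorems V and VI together reflect the classical relation between expansions of abelian integrals and Frobenius [K]. Theorem VI also covers curves that vary with $t$, degenerate at $t=0$, or are singular.

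Some questions remain. Theorem V assumes regular reduction, and for $p=2$ with finite $e$ it takes the single value $\pi_{e+1}$ as input. The proof of Theorem VI gives no bound for the number of exceptional step sizes. We do not know whether this number can be bounded in terms of $M$ and $q$.

## Reference

[A] G. W. Anderson, *Torsion points on Jacobians of quotients of Fermat curves and p-adic soliton theory*, Invent. Math. **118** (1994) 475-492.

[AMP] A. Álvarez Vázquez, J. M. Muñoz Porras and F. J. Plaza Martín, *The algebraic formalism of soliton equations over arbitrary base fields*, alg-geom/9606009.

[B] M. Białecki, *Integrable 1D Toda cellular automata*, nlin/0502051.

[D] M. Demazure, *Lectures on p-Divisible Groups*, Lecture Notes in Math. 302 (1972, Springer).

[GR] H. Grauert and R. Remmert, *Analytische Stellenalgebren* (1971, Springer).

[H] M. Hazewinkel, *Formal Groups and Applications* (1978, Academic Press).

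[HT] R. Hirota and S. Tsujimoto, *Conserved quantities of a class of nonlinear difference-difference equations*, J. Phys. Soc. Jpn. **64** (1995) 3125-3127.

[K] N. M. Katz, *Crystalline cohomology, Dieudonné modules, and Jacobi sums*, in *Automorphic Forms, Representation Theory and Arithmetic* (1981, Springer) 165-246.

[KMT] M. Kanki, J. Mada and T. Tokihiro, *Discrete Painlevé equations and discrete KdV equation over finite fields*, arXiv:1304.5039.

[KY] S. Kobayashi and T. Yamazaki, *Torsion points on Jacobian varieties via Anderson's p-adic soliton theory*, arXiv:1210.5838.

[M] S. Matsutani, *Lotka-Volterra equation over a finite ring $\mathbb Z/p^N\mathbb Z$*, nlin/0103002.

[Ma] Yu. I. Manin, *The theory of commutative formal groups over fields of finite characteristic*, Russian Math. Surveys **18**:6 (1963) 1-83.

[MM] P. van Moerbeke and D. Mumford, *The spectrum of difference operators and algebraic curves*, Acta Math. **143** (1979) 93-154.

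[N] B. Naskręcki, *Divisibility sequences of polynomials and heights estimates*, arXiv:1609.04750.

[NS] B. Naskręcki and M. Streng, *Primitive divisors of elliptic divisibility sequences over function fields with constant j-invariant*, J. Number Theory **213** (2020) 152-186.

[P] B. Poonen, *p-adic interpolation of iterates*, arXiv:1307.5887.

[St] K. E. Stange, *Integral points on elliptic curves and explicit valuations of division polynomials*, arXiv:1108.3051.

[Su] Yu. B. Suris, *The Problem of Integrable Discretization: Hamiltonian Approach* (2003, Birkhäuser).

[Y] B. Yalkinoglu, *Arithmetic aspects of discrete periodic Toda flows*, arXiv:2408.07315.
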